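\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\text{\normalfont Im}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eqd}{\stackrel{d}{=}}

\begin{document}
\title{On the continued fraction characterization of\\
free generalized inverse Gaussian distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hasebe and Szpojankowski proved that if $X>0$ is free from a free Poisson
variable $Y$, then $X\eqd(X+Y)^{-1}$ holds exactly when $X$ has a particular
{\it free Generalized Inverse Gaussian} (fGIG) distribution. We give a short
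and elementary proof. Uniqueness follows from a one-line inequality, which
shows that $X\mapsto(X+Y)^{-1}$ strictly decreases a distance between
distributions. The fGIG distribution is a solution because this map preserves
a quadratic equation for the Cauchy transform. The same argument gives the
free version of the general, two-step characterization of Letac and Seshadri.
From the quadratic equation we also recover the regularity properties of fGIG
distributions under free convolution.
\end{abstract}

\section{Introduction}

Many characterizations of classical distributions remain true when
independence is replaced by freeness, provided that each distribution is
replaced by a suitable free counterpart. In such results the part of the Gamma
distribution is often played by the free Poisson distribution. The counterpart
of the Generalized Inverse Gaussian (GIG) distribution is the fGIG
distribution. It was found by F\'eral \cite{Fer06} as a limiting spectral
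measure of random matrices, and it appears in the free Matsumoto--Yor property
\cite{Szp17,Swi21}.

Letac and Seshadri \cite{LS83} showed that, for independent positive variables
with suitable Gamma distributed $Y,Y_1,Y_2$, each of the equations
\begin{equation}\label{eq:intro}
X\eqd\frac{1}{X+Y},\qquad\qquad X\eqd\frac{1}{Y_2+\frac{1}{X+Y_1}}
\end{equation}
characterizes a GIG distribution. Hasebe and Szpojankowski
\cite[Theorem 4.1]{HS19} proved the free analogue for the first equation, and
this theorem is our main subject. Their proof of uniqueness expands the Cauchy
transform of $X$ at a special point and determines all the Taylor
coefficients. The point is a root of a quartic equation. The first derivative
is a root of a quadratic equation, selected by a moment estimate. The other
coefficients are found by an induction, which needs further estimates. Their
proof that the fGIG distribution is a solution uses its explicit
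$R$-transform, computed in \cite{Szp17}, and a symmetry of that formula. We
know of no other proof; the recent paper \cite{BKS25} on free fixed point
equations refers to this one.

We replace these arguments by one inequality and one identity. The inequality
concerns the distance
\[
d(X,X')=\sup_{s>0}\left|\varphi\left(\frac{s}{s+X}\right)
-\varphi\left(\frac{s}{s+X'}\right)\right|.
\]
Inversion preserves it, and adding a free Poisson variable strictly decreases
it. The identity says that a quadratic equation for the Cauchy transform is
carried from $X$ to $(X+Y)^{-1}$. The only input from free probability is the
additivity of the $R$-transform, and the $R$-transform of the fGIG
distribution is not needed. The proof covers the second equation in
\eqref{eq:intro} as well. For that equation it was observed in
\cite[Section 2.4]{HS19} that the fGIG distribution is a solution; we have not
found the converse in the literature.

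Several ingredients have precedents. Formula \eqref{eq:sub} below is the
subordination relation from which the proof in \cite{HS19} also starts, and
\eqref{eq:inv} is used there too. The Cauchy transform of the fGIG
distribution and its quadratic equation are known, see
\cite{Fer06,Szp17,Swi21}; we include their short derivation. The plan of using
a metric for which inversion is an isometry and positive translations are
contractions is familiar for positive definite matrices \cite{Bou93}, and
Bercovici and Voiculescu \cite{BV93} showed that free convolution does not
increase the Kolmogorov distance. To our knowledge Lemmas \ref{lem:contr} and
\ref{lem:invariant}, the inequality and the identity, are new.

Section 2 fixes the notation and derives the quadratic equation. Section 3
contains the proof of the characterization, which is complete at that point.
In Section 4 we use the quadratic equation once more, to reprove the other
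theorem of \cite{HS19}, on regularity under free convolution.

\section{Free GIG distributions}

\subsection{Basics of free probability}

We use the following standard facts, see \cite{Voi86,NS06}.
\begin{enumerate}[$1^o$]
\item Random variables are self-adjoint elements of a $C^*$-probability space
$(\mathcal A,\varphi)$. Only distributions matter, so we may take $\varphi$
faithful. We write $X>0$ if $X$ is positive and invertible, that is, if its
distribution has compact support in $(0,\infty)$.
\item The Cauchy transform $G_X(z)=\varphi((z-X)^{-1})$ has an inverse
$G_X^{\langle-1\rangle}$ which maps a neighbourhood of $0$ onto a
neighbourhood of $\infty$. The $R$-transform is
$r_X(w)=G_X^{\langle-1\rangle}(w)-1/w$. For free $X,Y$ one has
$r_{X+Y}=r_X+r_Y$ near $0$.
\item For $\alpha,\lambda>0$ the free Poisson distribution
$\nu(1/\alpha,\lambda)$ has compact support in $[0,\infty)$, and its
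$R$-transform is $\lambda/(\alpha-w)$.
\end{enumerate}

\subsection{Free GIG distribution and its Cauchy transform}

\begin{defi}[\cite{Fer06,HS19}]
For $\alpha,\beta>0$ and $\lambda\in\R$, the fGIG distribution
$\mu(\alpha,\beta,\lambda)$ has the density
\[
\rho(x)=\frac{\sqrt{(x-a)(b-x)}}{2\pi x^2}
\left(\alpha x+\frac{\beta}{\sqrt{ab}}\right),\qquad a\le x\le b,
\]
where $0<a<b$ is the solution of the system
\begin{align}
1-\lambda+\alpha\sqrt{ab}-\beta\frac{a+b}{2ab}&=0,\label{eq1}\\
1+\lambda+\frac{\beta}{\sqrt{ab}}-\alpha\frac{a+b}{2}&=0.\label{eq2}
\end{align}
\end{defi}

\begin{lem}\label{lem:quad}
Let $Q(z)=\alpha z^2+(1-\lambda)z-\beta$ and
\[
P(z,w)=z^2w^2-Q(z)w+\alpha z.
\]
If $G$ is the Cauchy transform of $\mu(\alpha,\beta,\lambda)$, then
$P(z,G(z))$ is constant on $\C\setminus[a,b]$.
\end{lem}

\begin{proof}
Let $S(z)=\sqrt{(z-a)(z-b)}$ be the branch on $\C\setminus[a,b]$ with
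$S(z)=z-\frac{a+b}{2}+O(1/z)$ at infinity. Near zero we have
$S(z)=-\sqrt{ab}+\frac{a+b}{2\sqrt{ab}}z+O(z^2)$. We claim that
\begin{equation}\label{eq:G}
G(z)=\frac{Q(z)-\bigl(\alpha z+\beta/\sqrt{ab}\bigr)S(z)}{2z^2}.
\end{equation}
The numerator is $O(z^2)$ at zero by \eqref{eq1}, and it is $2z+O(1)$ at
infinity by \eqref{eq2}. So the right-hand side is bounded and analytic on
$\C\setminus[a,b]$ and vanishes at infinity. For $x\in[a,b]$, its value at
$x-\ii0$ minus its value at $x+\ii0$ is $2\pi\ii\rho(x)$. Cauchy's integral
formula gives \eqref{eq:G}.

By \eqref{eq:G}, $(2z^2G-Q)^2$ is a polynomial. Hence $z^2G^2-QG$ is a
rational function with no pole other than $0$. It is analytic at $0$ as well,
and it equals $-\alpha z+O(1)$ at infinity. Adding $\alpha z$ we get a bounded
polynomial, that is, a constant.
\end{proof}

\section{Continued fraction characterization}

Part $1^o$ of the next theorem is \cite[Theorem 4.1]{HS19}.

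\begin{thm}\label{thm:char}
Let $\alpha,\beta,\lambda>0$ and $X>0$.
\begin{enumerate}[$1^o$]
\item Let $Y$ be free from $X$ with distribution $\nu(1/\alpha,\lambda)$. Then
\[
X\eqd(X+Y)^{-1}
\]
if and only if $X$ has distribution $\mu(\alpha,\alpha,-\lambda)$.
\item Let $X,Y_1,Y_2$ be free, where $Y_1$ and $Y_2$ have distributions
$\nu(1/\alpha,\lambda)$ and $\nu(1/\beta,\lambda)$. Then
\[
X\eqd\bigl(Y_2+(X+Y_1)^{-1}\bigr)^{-1}
\]
if and only if $X$ has distribution $\mu(\alpha,\beta,-\lambda)$.
\end{enumerate}
\end{thm}

Invertibility of $X$ is no restriction in $1^o$, since the equation says that
$X^{-1}$ is distributed as the bounded variable $X+Y$.

Throughout this section $\lambda>0$ is fixed, and we write
$T_\alpha X=(X+Y)^{-1}$, where $Y$ is free from $X$ with distribution
$\nu(1/\alpha,\lambda)$. Then $T_\alpha X>0$, and its distribution depends
only on that of $X$. The two equations read $X\eqd T_\alpha X$ and
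$X\eqd T_\beta T_\alpha X$.

\subsection{Cauchy transform on the negative half-line}

For $X>0$ and $s>0$ put
\[
g_X(s)=-G_X(-s)=\varphi\left(\frac1{s+X}\right),\qquad
p_X(s)=s\,g_X(s)=\varphi\left(\frac s{s+X}\right).
\]
The function $g_X$ is positive and real analytic, and its values for large $s$
determine the distribution of $X$. The function $p_X$ increases from $0$ to
$1$.

\begin{lem}
Let $X>0$, let $Y$ be free from $X$ with distribution $\nu(1/\alpha,\lambda)$,
and let $s>0$. Then
\begin{gather}
p_{X^{-1}}(1/s)=1-p_X(s),\label{eq:inv}\\
g_X(t)=u,\qquad\text{where}\quad u=g_{X+Y}(s),\quad
t=s+\frac{\lambda}{\alpha+u}.\label{eq:sub}
\end{gather}
\end{lem}

\begin{proof}
The first formula comes from $\frac{1/s}{1/s+1/x}=1-\frac{s}{s+x}$. For large
$s$, additivity of the $R$-transform gives
\[
G_X^{\langle-1\rangle}(-u)=G_{X+Y}^{\langle-1\rangle}(-u)-r_Y(-u)=-t,
\]
which is \eqref{eq:sub}. Since $u>0$ and $t>0$ for all $s>0$, both $u$ and
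$g_X(t)$ are real analytic functions of $s\in(0,\infty)$. Hence they agree
everywhere.
\end{proof}

\subsection{Uniqueness of the solution}

For $X,X'>0$ let
\[
d(X,X')=\sup_{s>0}|p_X(s)-p_{X'}(s)|.
\]
This number vanishes exactly when $X\eqd X'$. The supremum is attained,
because $p_X-p_{X'}$ is continuous and tends to $0$ at both ends of
$(0,\infty)$.

\begin{lem}\label{lem:contr}
We have $d(T_\alpha X,T_\alpha X')\le d(X,X')$, and the inequality is strict
unless $X\eqd X'$.
\end{lem}

\begin{proof}
Let $D=d(T_\alpha X,T_\alpha X')$. It suffices to show that $D>0$ implies
$D<d(X,X')$. By \eqref{eq:inv}, $D=d(X+Y,X'+Y)$. So, after exchanging $X$ and
$X'$ if necessary, there is $s>0$ such that
\[
D=s(u-u'),\qquad u=g_{X+Y}(s)>u'=g_{X'+Y}(s).
\]
Put $t=s+\lambda/(\alpha+u)$ and $t'=s+\lambda/(\alpha+u')$. Then $t<t'$, so
$p_{X'}(t)\le p_{X'}(t')$. By \eqref{eq:sub} we have $p_X(t)=tu$ and
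$p_{X'}(t')=t'u'$. Therefore
\[
d(X,X')\ge p_X(t)-p_{X'}(t)\ge tu-t'u'
=D+\frac{\lambda u}{\alpha+u}-\frac{\lambda u'}{\alpha+u'}>D.\qedhere
\]
\end{proof}

\subsection{Identification of the solution}

Consider the polynomial
\[
F_{\alpha,\beta}(s,u)=s(\alpha+u)(1-su)+\lambda su+\beta u.
\]
It equals $-P(-s,-u)$, where $P$ is taken with parameters
$(\alpha,\beta,-\lambda)$. Thus, by Lemma \ref{lem:quad},
$F_{\alpha,\beta}(s,g_X(s))$ is constant when $X$ has distribution
$\mu(\alpha,\beta,-\lambda)$.

\begin{lem}\label{lem:invariant}
Let $X>0$. If $F_{\alpha,\beta}(s,g_X(s))=c$ for all $s>0$, then
$F_{\beta,\alpha}(s,g_{T_\alpha X}(s))=c$ for all $s>0$, with the same
constant $c$.
\end{lem}

\begin{proof}
Fix $s>0$, take $u$ and $t$ as in \eqref{eq:sub}, and let
$v=g_{T_\alpha X}(1/s)$. Formula \eqref{eq:inv}, applied to $X+Y$, gives
$v/s=1-su$. Using this and $t(\alpha+u)=s(\alpha+u)+\lambda$ we get
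\begin{align*}
F_{\beta,\alpha}(1/s,v)&=(\beta+v)u+\lambda(1-su)+\alpha v
=t(\alpha+u)(1-su)+\beta u,\\
F_{\alpha,\beta}(t,u)&=t(\alpha+u)-tu\bigl(t(\alpha+u)-\lambda\bigr)+\beta u
=t(\alpha+u)(1-su)+\beta u.
\end{align*}
Hence $F_{\beta,\alpha}(1/s,v)=F_{\alpha,\beta}(t,g_X(t))=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
In $1^o$ put $\beta=\alpha$ and $T=T_\alpha$. In $2^o$ put
$T=T_\beta T_\alpha$. Let $X_0$ have distribution
$\mu(\alpha,\beta,-\lambda)$, and let $c$ be the constant value of
$F_{\alpha,\beta}(s,g_{X_0}(s))$. By Lemma \ref{lem:invariant}, applied once
or twice, both $g_{X_0}(s)$ and $g_{TX_0}(s)$ are positive roots of the
quadratic equation $F_{\alpha,\beta}(s,u)=c$ in $u$. The sum of the two roots
of this equation is
\[
\frac{\beta+(1+\lambda)s-\alpha s^2}{s^2},
\]
which is negative for large $s$. For such $s$ there is at most one positive
root, so $g_{X_0}(s)=g_{TX_0}(s)$. Thus $X_0\eqd TX_0$.

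Conversely, let $X\eqd TX$. If $X$ and $X_0$ had different distributions, then
Lemma \ref{lem:contr} would give $d(X,X_0)=d(TX,TX_0)<d(X,X_0)$, which is
absurd.
\end{proof}

\section{Regularity under free convolution}

This section is not needed for Theorem \ref{thm:char}. We show that Lemma
\ref{lem:quad} also leads quickly to \cite[Theorem 3.1]{HS19}. A single
application of Cauchy's formula gives the first three parts of that theorem.
It replaces the maximum principle argument of \cite{HS19} and the separate
computations of the L\'evy measure and the drift. Another proof of free
infinite divisibility, by the argument principle, is given in \cite{MU18} for
a larger class of measures.

\begin{rem}\label{rem:LK}
We use two general criteria, for a compactly supported probability measure
with $R$-transform $r$.
\begin{enumerate}[$1^o$]
\item Suppose that, near $0$,
\begin{equation}\label{eq:LK}
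w\,r(w)=\int\left(\frac1{1-wx}-1\right)\tau(\dd x),
\end{equation}
where $\tau$ is a measure on $(0,\infty)$ with bounded support and
$\int x\,\tau(\dd x)<\infty$. By the free L\'evy--Khintchine theorem
\cite{BV93,BNT02b}, the distribution is freely infinitely divisible with free
L\'evy measure $\tau$. A representation of this form means, by definition
\cite{PAS12}, that it is free regular with zero drift.
\item Such a distribution is freely selfdecomposable if and only if
$\tau(\dd x)=k(x)x^{-1}\dd x$ with $k$ non-increasing on $(0,\infty)$
\cite{BNT02a}.
\end{enumerate}
\end{rem}

Let $\alpha,\beta>0$ and $\lambda\in\R$. In the notation of \cite{HS19}, put
$A=(\sqrt b-\sqrt a)^2$, $B=(\sqrt a+\sqrt b)^2$ and
\[
\delta=-\frac{2(B+\lambda A)}{B(B-A)},\qquad \eta=\frac{2B}{A(B-\lambda A)}.
\]

\begin{thm}\label{thm:reg}
The distribution $\mu(\alpha,\beta,\lambda)$ has the following properties.
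\begin{enumerate}[$1^o$]
\item It is freely infinitely divisible.
\item With $\lambda_+=\max\{\lambda,0\}$, its free L\'evy measure is
\[
\tau(\dd x)=\lambda_+\delta_{1/\alpha}(\dd x)
+\frac{(1-\delta x)\sqrt{\beta(1-\eta x)}}{\pi x^{3/2}(1-\alpha x)}\,
1_{(0,1/\eta)}(x)\,\dd x.
\]
\item It is free regular, and its drift is zero.
\item It is freely selfdecomposable if and only if
$\lambda\le-\frac{B^{3/2}}{A\sqrt{9B-8A}}$.
\item It is unimodal.
\end{enumerate}
\end{thm}

\subsection{$R$-transform}

Equations \eqref{eq1} and \eqref{eq2} are linear in $\alpha,\beta$. As
$4\sqrt{ab}=B-A$ and $2(a+b)=A+B$, they give
$\alpha=\frac{2(B+\lambda A)}{AB}$ and
$\beta=\frac{(B-A)^2(B-\lambda A)}{8AB}$. Consequently
\begin{equation}\label{eq:par}
\delta=-\frac{\alpha A}{B-A},\qquad 4\beta\eta\delta^2=\alpha^2,\qquad
\alpha=(1-\theta)\eta,\quad\text{where }\theta=\frac{\lambda^2A^2}{B^2}.
\end{equation}
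In particular $\delta<0<\alpha\le\eta$, and $\alpha=\eta$ only for
$\lambda=0$. We now derive the form of the $R$-transform given in
\cite[Section 2.3]{HS19}.

\begin{lem}
With the principal square root, the $R$-transform of
$\mu(\alpha,\beta,\lambda)$ is
\begin{equation}\label{eq:R}
r(w)=\frac{-\alpha+(1+\lambda)w+2(w-\delta)\sqrt{\beta(\eta-w)}}{2w(\alpha-w)}.
\end{equation}
\end{lem}

\begin{proof}
Let $c$ be the constant of Lemma \ref{lem:quad}. As a polynomial in $z$,
\[
P(z,w)-c=w(w-\alpha)z^2+(\alpha+(\lambda-1)w)z+\beta w-c.
\]
Its discriminant
\begin{equation}\label{eq:disc}
f(w)=(\partial_zP)^2-4w(w-\alpha)(P-c)
\end{equation}
is a cubic in $w$ with leading coefficient $-4\beta$ and $f(0)=\alpha^2$. At
$z_0=-\beta/(\alpha\sqrt{ab})$ the square root drops out of \eqref{eq:G}, and
by \eqref{eq1}
\[
G(z_0)=\frac{Q(z_0)}{2z_0^2}
=\frac\alpha2\left(1-\frac{a+b}{2\sqrt{ab}}\right)=\delta.
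\]
Thus $P=c$ and $\partial_wP=0$ at $(z_0,\delta)$. Differentiating
$P(z,G(z))=c$ shows that $\partial_zP=0$ there as well. So
$f(\delta)=f'(\delta)=0$ by \eqref{eq:disc}, and \eqref{eq:par} gives
$f(w)=4\beta(w-\delta)^2(\eta-w)$. Now solve $P(z,w)=c$ for $z$, take the root
which has a pole at $w=0$, and subtract $1/w$.
\end{proof}

\subsection{Free infinite divisibility and free regularity}

\begin{proof}[Proof of Theorem \ref{thm:reg} $1^o$--$3^o$]
Since $f(\alpha)=\lambda^2\alpha^2$, the numerator in \eqref{eq:R} equals
$(\lambda+|\lambda|)\alpha$ at $w=\alpha$. It vanishes at $w=0$. Hence
$h(w)=r(w)-\lambda_+/(\alpha-w)$ is analytic on $\C\setminus[\eta,\infty)$. It
is $O(|w|^{-1/2})$ at infinity and $O(|w-\eta|^{-1/2})$ at $\eta$. Its
boundary values on the two sides of the cut are complex conjugate, with
\[
\im\,h(x+\ii0)=\frac{(x-\delta)\sqrt{\beta(x-\eta)}}{x(x-\alpha)},
\qquad x>\eta.
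\]
Cauchy's formula for a keyhole contour, followed by the substitution
$x\mapsto1/x$, gives
\[
r(w)=\frac{\lambda_+}{\alpha-w}
+\frac1\pi\int_\eta^\infty\frac{\im\,h(x+\ii0)}{x-w}\,\dd x
=\int\frac{x}{1-wx}\,\tau(\dd x).
\]
The measure $\tau$ is positive, and $\int x\,\tau(\dd x)=r(0)<\infty$.
Multiplying by $w$ we obtain \eqref{eq:LK}.
\end{proof}

\subsection{Free selfdecomposability and unimodality}

\begin{proof}[Proof of Theorem \ref{thm:reg} $4^o$]
For $\lambda>0$ the atom of $\tau$ excludes free selfdecomposability, so let
$\lambda\le0$. Put $m=\eta-\delta$ and $n=\eta-\alpha$. The function $k$ of
Remark \ref{rem:LK} vanishes for $x\ge1/\eta$, and
\[
k\left(\frac1{\eta+y^2}\right)=\frac{\sqrt\beta}{\pi}\,
\frac{y(y^2+m)}{y^2+n},\qquad y>0.
\]
The derivative in $y$ has the sign of $y^2+mn/y^2+3n-m$. The infimum of this
expression over $y>0$ is
\[
2\sqrt{mn}+3n-m=(3\sqrt n-\sqrt m)(\sqrt n+\sqrt m).
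\]
So $k$ is non-increasing exactly when $m\le9n$. By \eqref{eq:par},
$n=\theta\eta$ and $m=\eta(B-\theta A)/(B-A)$. The condition becomes
$\theta(9B-8A)\ge B$, that is, $\lambda^2A^2(9B-8A)\ge B^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg} $5^o$]
Here we keep the short argument of \cite{HS19}. With
$\kappa=\beta/\sqrt{ab}$, the derivative $\rho'(x)$ has on $(a,b)$ the sign of
\[
x(a+b-2x)(\alpha x+\kappa)-2(x-a)(b-x)(\alpha x+2\kappa).
\]
The cubic terms cancel. What remains is a polynomial of degree at most two,
positive at $a$ and negative at $b$, so it changes sign exactly once.
\end{proof}

\end{document}
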